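# Bailey's Bilateral Sum and Its Integral Analogue by Symmetry

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ismail and Rahman deduced from Bailey's very-well-poised ${}_6\psi_6$ sum an integral analogue of it that contains an arbitrary periodic function. We prove both formulas by two applications of Liouville's theorem, one in the variable and one in a parameter. No summation formula, transformation formula or recurrence in the parameters is used. The $q$-beta integrals of Askey, and of Ismail and Masson, follow.

**Running title:** Bailey's Sum by Symmetry

*2020 Mathematics Subject Classification:* Primary 33D05, Secondary 33D15

*Key words and phrases.* $q$-beta integrals, ${}_6\psi_6$ sum, Liouville's theorem, Ismail–Masson integral.

## 1. Introduction.

A classical example of a beta integral over the whole real line is Ramanujan's [12]

$$
\int_{-\infty}^{\infty}\frac{dx}{\Gamma(a+x)\Gamma(b+x)\Gamma(c-x)\Gamma(d-x)}
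=\frac{\Gamma(a+b+c+d-3)}{\Gamma(a+c-1)\Gamma(a+d-1)\Gamma(b+c-1)\Gamma(b+d-1)},
\tag{1.1}
$$

where $\operatorname{Re}(a+b+c+d)>3$. To state its basic relatives we fix $0<q<1$ and write, as in [8],

$$
(a;q)_n=\prod_{k=0}^{n-1}(1-aq^k),\qquad (a_1,\dots,a_m;q)_n=\prod_{j=1}^m(a_j;q)_n,\qquad n=0,1,\dots,\infty .
\tag{1.2}
$$

For complex $a,b,c,d$ with $|qabcd|<1$ let

$$
W(z)=\frac{(qaz,qa/z,qbz,qb/z,qcz,qc/z,qdz,qd/z;q)_\infty}{(qz^2,q/z^2;q)_\infty},
\tag{1.3}
$$

$$
P=\frac{(q,qab,qac,qad,qbc,qbd,qcd;q)_\infty}{(qabcd;q)_\infty}.
\tag{1.4}
$$

The central result of Ismail and Rahman [10] is the formula

$$
\int_{-\infty}^{\infty}W(\alpha q^x)\,p(x)\,dx=P\int_0^1p(x)\,dx .
\tag{1.5}
$$

Here $\alpha$ is not real, and $p$ is any function of period 1 that is integrable on $[0,1]$. For real $\alpha\ne0$ the formula holds with a principal value on the left. It is (3.3) of [10], whose $a,b,c,d$ are our $qa,qb,qc,qd$.

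Two special cases are well known. Put

$$
N(x)=\prod_{t=a,b,c,d}(itq^{1+x},-itq^{1-x};q)_\infty,\qquad
D_f(x)=(fq^{-x},q^{1+x}/f,-fq^{x},-q^{1-x}/f;q)_\infty .
$$

The first is Askey's integral [2],

$$
\int_{-\infty}^{\infty}\frac{N(x)\,dx}{(-q^{1+2x},-q^{1-2x};q)_\infty}=P .
\tag{1.6}
$$

The second is the integral of Ismail and Masson [9], in the form given in [10, (3.13)]: if $\operatorname{Im}f>0>\operatorname{Im}g$, then

$$
\int_{-\infty}^{\infty}\frac{N(x)\,(q^{-x}+q^x)}{D_f(x)D_g(x)}\,dx
=\frac{2\pi i\,P}{f\,\log q^{-1}\;(q,q,g/f,qf/g,-fg,-q/fg;q)_\infty}.
\tag{1.7}
$$

Ismail and Rahman prove (1.5) by folding the line onto $[0,1]$, an idea they attribute to Rahman and Suslov, and then quoting Bailey's ${}_6\psi_6$ sum [4]. In our notation that sum is

$$
\sum_{n=-\infty}^{\infty}W(q^nz)=P,\qquad z\neq0,\quad z^2\notin q^{\mathbb Z}.
\tag{1.8}
$$

Conversely, (1.5) for all $p$ implies (1.8). So the whole difficulty lies in (1.8), and we shall prove it rather than quote it.

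The short proofs of (1.8) known to us are of two kinds. Those of Askey and Ismail [3] and of Schlosser [13] take Rogers' ${}_6\phi_5$ sum as given. The others establish a recurrence in the parameters and then solve it. Askey [1] completes this program with Ramanujan's ${}_1\psi_1$ sum. Chu [7], and Chen, Hou and Mu [6], use Jacobi's triple product, while Wang and Ma [14] derive Rogers' sum on the way.

Closest to ours is the proof of Ito, described in [11, §2.2]. It finds the dependence on $z$ by a theta function argument and then chooses $z$ so that the series becomes one-sided. The one-sided series is evaluated by a $q$-difference equation and an asymptotic formula. Bradley-Thrush [5] follows a similar first step by an appeal to Rogers' sum.

We keep these two opening moves, which are not new, and observe that nothing more has to be computed. Hold $ab$ fixed and divide the sum by four of the factors of $P$. The one-sided series shows that the quotient is bounded outside a circle in the $a$-plane. The symmetry between $a$ and $b$ shows that it is bounded inside. So it is constant, and its value can be read off at a point where the series has a single term. Joining two regions in this way is familiar from the Wiener–Hopf method, but we have not seen it applied to (1.8). The only $q$-series calculation required is the ratio of consecutive terms.

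In §2 we show that the sum does not depend on $z$. In §3 we evaluate it and prove (1.5). Formulas (1.6) and (1.7) are deduced in §4. The Askey–Roy integral and the ${}_8\psi_8$ extension, also treated in [10], are not considered here.

## 2. A Sum That Does Not Depend on Its Variable.

Denote the left side of (1.8) by $S(z)$, and the set $|qabcd|<1$ in $\mathbb C^4$ by $\Omega$. Cancelling common factors in (1.3) gives

$$
W(1/z)=W(z),\qquad
\frac{W(qz)}{W(z)}=q\,\frac{1-q^2z^2}{1-z^2}\prod_{t=a,b,c,d}\frac{z-t}{1-qtz}.
\tag{2.1}
$$

The ratio is analytic near $z=0$, where its value is $qabcd$. Hence each sufficiently distant tail of $S(z)$ is its first term times a series of analytic functions dominated by a convergent geometric series. This holds locally uniformly for $z\ne0$ and $(a,b,c,d)\in\Omega$. The only singularities of $S$ in $z\neq 0$ are therefore those of its terms, which are at most simple poles at points with $z^2\in q^{\mathbb Z}$. Moreover

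$$
S(qz)=S(z)=S(1/z).
\tag{2.2}
$$

If $z_0^2\in q^{\mathbb Z}$, then (2.2) gives $S(z_0^2/z)=S(z)$. The map $z\mapsto z_0^2/z$ fixes $z_0$ and has derivative $-1$ there, so the residue of $S$ at $z_0$ equals its own negative. Thus $S$ has no poles. Since $S(qz)=S(z)$, it is bounded for $z\neq0$, and by Liouville's theorem it is independent of $z$.

We now write $S(a,b,c,d)$ for its value. Taking $z=i$ shows that this is a symmetric analytic function on $\Omega$.

## 3. Bailey's Sum and Its Integral Analogue.

**Proof of (1.8).** Fix $\beta,c,d$ such that

$$
r:=|\beta|^{1/2}>1,\qquad 0<|c|<1/r,\qquad 0<|d|<1/r .
\tag{3.1}
$$

Let $a\ne0$ vary and put $b=\beta/a$, so that $|qabcd|<q$. The function

$$
F(a)=\frac{S(a,b,c,d)}{(qac,qad,qbc,qbd;q)_\infty}
\tag{3.2}
$$

is meromorphic for $a\ne0$. It is unchanged when $a$ and $b$ are interchanged, that is,

$$
F(\beta/a)=F(a).
\tag{3.3}
$$

Let $|a|\ge r$, so that $|b|\le r$. By §2 we may compute $S$ at $z=1/a$. The terms with $n<0$ contain the factor $(q^{n+1};q)_\infty$ and vanish. The others are obtained from $W(1/a)$ by (2.1), and we find

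$$
F(a)=\frac{(q,qab,qb/a,qc/a,qd/a;q)_\infty}{(q/a^2,qbc,qbd;q)_\infty}
\sum_{n=0}^{\infty}\frac{1-q^{2n}/a^2}{1-1/a^2}\,
\frac{(1/a^2,1/ab,1/ac,1/ad;q)_n}{(q,qb/a,qc/a,qd/a;q)_n}\,(qabcd)^n .
\tag{3.4}
$$

This holds at first off the discrete set where $a^2\in q^{\mathbb Z}$ or the denominator of (3.2) vanishes, and then by continuity for all $|a|\ge r$.

The right side of (3.4) is bounded for $|a|\ge r$. Indeed, every product $(y;q)_n$ in a numerator has $y$ bounded, and $|(y;q)_n|\le(-|y|;q)_\infty$. Every product in a denominator has $|y|\le q$, by (3.1), and so has modulus at least $(q;q)_\infty$. Finally $|1/a^2|\le 1/r^2<1$ and $|qabcd|<q$.

By (3.3), $F$ is also bounded for $0<|a|\le r$. Liouville's theorem shows that $F$ is constant.

To find the constant take $a=1/c$, so that $|a|>r$ and $b=\beta c$. Then $(1/ac;q)_n=0$ for $n\ge1$, and the series in (3.4) equals 1. Hence

$$
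F=\frac{(q,q\beta,q\beta c^2,qc^2,qcd;q)_\infty}{(qc^2,q\beta c^2,q\beta cd;q)_\infty}
=\frac{(q,qab,qcd;q)_\infty}{(qabcd;q)_\infty}.
\tag{3.5}
$$

By (3.2), this says that $S=P$ on the nonempty open subset of $\Omega$ defined by (3.1) with $\beta=ab$. Both $S$ and $P$ are analytic on $\Omega$, which is star-shaped and hence connected. So $S=P$ throughout $\Omega$. ∎

**Proof of (1.5).** We fold the line as in [10]. For nonreal $\alpha$ the points $\alpha q^x$, $0\le x\le1$, avoid the poles of the terms of $S$. By §2 the series converges absolutely and uniformly at these points, so

$$
\int_{-\infty}^{\infty}W(\alpha q^x)\,p(x)\,dx
=\int_0^1p(x)\sum_{n=-\infty}^{\infty}W(\alpha q^{x+n})\,dx=P\int_0^1p(x)\,dx .
\tag{3.6}
$$

For real $\alpha\neq0$, replace $p$ by zero within distance $\varepsilon$ of every $x$ with $\alpha^2q^{2x}\in q^{\mathbb Z}$. The modified function is still periodic, so (3.6) applies to it. Letting $\varepsilon\to0$ gives the principal value form of (1.5). ∎

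## 4. The Integrals of Askey, and of Ismail and Masson.

Since $W(iq^x)=N(x)/(-q^{1+2x},-q^{1-2x};q)_\infty$, formula (1.6) is the case $\alpha=i$, $p=1$ of (1.5). For (1.7) we follow [10, §3], where the mean of the periodic factor is found by specializing the parameters.

**Proof of (1.7).** Take $\alpha=i$ and

$$
p(x)=\frac{(q^{-x}+q^x)\,(-q^{1+2x},-q^{1-2x};q)_\infty}{D_f(x)D_g(x)}
=\frac{q^{-x}\,(-q^{2x},-q^{1-2x};q)_\infty}{D_f(x)D_g(x)} .
\tag{4.1}
$$

This is continuous because $f$ and $g$ are not real. The relation $(qy,1/y;q)_\infty=-y^{-1}(y,q/y;q)_\infty$ shows that replacing $x$ by $x+1$ multiplies each of $D_f$ and $D_g$ by $-q^{-2x-1}$, and the numerator by $q^{-4x-2}$. So $p$ has period 1. By (1.5), the left side of (1.7) equals $P\int_0^1p(x)\,dx$, and the last integral does not involve $a,b,c,d$.

Now choose $(a,b,c,d)=(if,-i/f,ig,-i/g)$. Then $qabcd=q$ and

$$
P=(q,q,qf/g,qg/f,-qfg,-q/fg;q)_\infty .
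\tag{4.2}
$$

This is not zero, since $\operatorname{Im}f>0>\operatorname{Im}g$ prevents $f/g$ and $-fg$ from being positive. With this choice $N(x)$ cancels all but four factors of $D_f(x)D_g(x)$. The substitution $u=q^{-x}-q^x$ turns the left side of (1.7) into

$$
\frac1{\log q^{-1}}\int_{-\infty}^{\infty}\frac{du}{(1-f^2-fu)(1-g^2-gu)}
=\frac{2\pi i}{\log q^{-1}\,(f-g)(1+fg)},
\tag{4.3}
$$

because the only pole in the upper half-plane is $u=1/g-g$. Dividing (4.3) by (4.2) gives

$$
\int_0^1p(x)\,dx=\frac{2\pi i}{f\,\log q^{-1}\;(q,q,g/f,qf/g,-fg,-q/fg;q)_\infty},
\tag{4.4}
$$

and (1.7) follows. ∎

The half-plane condition, which is not spelled out in [10], is needed. If $\operatorname{Im}f$ and $\operatorname{Im}g$ have the same sign, the integral in (4.3) vanishes, and so does the one in (1.7). The case $f=e^{\eta}$, $g=\bar f$, $q^{-x}=e^{\xi}$ of (1.7) is formula (1.25) of [10], except that the right side printed there should be divided by 4.
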